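\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\md}{\mbox{-}{\rm mod}}
\newcommand{\smd}{\mbox{-}\underline{\rm mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Triangulated categories as stable module categories]{Algebraic triangulated categories as stable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
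\subjclass[2020]{18G80, 18G65, 16P70, 16E45}
\keywords{singularity category, stable category, coherent ring, FC ring, algebraic triangulated category}

\begin{abstract}
We prove that every left coherent algebra over a field has a singularly equivalent flat extension which is a simple FC algebra. We deduce that every essentially small algebraic triangulated category over a field is the stable module category of a simple FC algebra. This extends a theorem of Chen and Wang on singularity categories of certain artinian rings. The base field cannot be dispensed with: all finite rings of characteristic $n$ have singularity categories of this form, with the FC ring not required to be simple, if and only if $n$ is squarefree. Moreover, the singularity category of a finite ring need not be the stable category of any Frobenius abelian category.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a left coherent ring, so that the category $\Lambda\md$ of finitely presented modules is abelian. Following \cite{Buc, Orl}, one attaches to $\Lambda$ the \emph{singularity category}
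$$\Dsg(\Lambda)=\mathbf{D}^b(\Lambda\md)/\mathbf{K}^b(\Lambda\mbox{-}{\rm proj}).$$
It takes its simplest form when $\Lambda$ is an \emph{FC ring} \cite{Dam}, that is, when $\Lambda$ is coherent on both sides and $\Ext^1(-,\Lambda)$ vanishes on finitely presented left and right modules. In this case $\Lambda\md$ is a Frobenius abelian category, and $\Dsg(\Lambda)$ is its stable category $\Lambda\smd$.

Chen and Wang discovered that many other singularity categories have this form. Assume that $\Lambda$ has a semisimple subring over which it is finitely generated as a left module; in particular, $\Lambda$ is left artinian. By \cite[Theorem~5.7]{CW}, there is a triangle equivalence $\Dsg(\Lambda)\simeq L_0\smd$, where $L_0$ is an FC ring, namely the zeroth component of a Leavitt ring. We refer to \cite{Ch1} for an earlier description in the case of radical square zero, and to \cite{Ch2} for a survey. We know of no extension of this theorem to a larger class of rings.

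Our first result removes the finiteness assumption. Throughout, $\K$ is a field.

\vskip 5pt
\noindent {\bf Theorem~A}. \emph{Any nonzero left coherent $\K$-algebra $\Lambda$ is a subalgebra of a simple FC $\K$-algebra $L$, which is free as a right $\Lambda$-module, such that $L\otimes_\Lambda-$ induces a triangle equivalence
$$\Dsg(\Lambda)\simeq L\smd.$$}

It follows that $\Dsg(\Lambda)$ is the stable module category of an FC ring whenever $\Lambda$ is left coherent and contains a semisimple subring; see Corollary~\ref{cor:semisimple}. The price of this generality is that $L$ is larger and less explicit than $L_0$.

One then wants to know exactly which triangulated categories arise from FC algebras. There is an evident necessary condition. A $\K$-linear triangulated category is \emph{algebraic over $\K$} if it is $\K$-linearly triangle equivalent to the stable category of a $\K$-linear Frobenius exact category \cite{Hap1, Kel2}. The main result says that, apart from size, nothing else is needed.

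\vskip 5pt
\noindent {\bf Theorem~B}. \emph{For a $\K$-linear triangulated category $\T$, the following statements are equivalent, where equivalences of categories are $\K$-linear triangle equivalences.
\begin{enumerate}
\item $\T$ is essentially small and algebraic over $\K$.
\item $\T\simeq\Dsg(\Lambda)$ for a left coherent $\K$-algebra $\Lambda$.
\item $\T\simeq L\smd$ for a simple FC $\K$-algebra $L$.
\end{enumerate}}

Thus, over a field, Frobenius abelian categories produce the same small triangulated categories as Frobenius exact categories do. We assume neither that $\T$ has a generator nor that it is idempotent complete, and the equivalences hold without adding direct summands. For example, Theorem~B applies to the bounded derived category, the category of perfect complexes and the singularity category of any noetherian $\K$-scheme.

It is tempting to expect the same over $\Z$, or at least that the theorem of Chen and Wang holds for all artinian rings. Both expectations are false. For $n\geq 2$, consider the finite rings
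$$C_n=\Z[t]/(n,t^2) \quad\mbox{and}\quad \Lambda_n=\begin{pmatrix} C_n&0\\ C_n^{\oplus 3}&C_n\end{pmatrix}.$$

\vskip 5pt
\noindent {\bf Theorem~C}. \emph{For an integer $n\geq 2$, the following statements are equivalent.
\begin{enumerate}
\item The integer $n$ is squarefree.
\item The singularity category of every left coherent ring of characteristic $n$ is triangle equivalent to the stable module category of an FC ring.
\item $\Dsg(\Lambda_n)$ is triangle equivalent to the stable module category of an FC ring.
\end{enumerate}}

We also give a finite ring of characteristic $4$ whose singularity category is not the stable category of any Frobenius abelian category; see Proposition~\ref{prop:example}. We do not obtain a criterion which decides the question for each individual category in mixed characteristic.

The proof of Theorem~A rests on Proposition~\ref{prop:equiv}: one may universally split extensions of finitely presented modules by the regular module without losing coherence and without changing the singularity category. The construction is in the spirit of Bergman \cite{Ber}, and our arguments with leading terms are versions of Cohn's weak algorithm \cite[Chapter~2]{Coh}. Related results on coherence are found in \cite{CLL, Ab, Min}, and on singular equivalences induced by ring extensions in \cite{Qin}. As in \cite{CW}, it is essential that exact sequences split over the base. For the use of reduction modulo a prime to rule out models of a triangulated category, compare \cite{MSS}.

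The paper is organized as follows. Section~2 contains preliminaries. In Section~3 we study the splitting construction, and in Section~4 we iterate it to prove Theorem~A. Sections~5 and~6 contain the proofs of Theorems~B and~C, respectively. The ring of characteristic $4$ is treated in Section~7.

Unless stated otherwise, rings and subrings are unital, and modules are left modules. We write $\mathcal{C}(X,Y)$ for the morphisms in a category $\mathcal{C}$, and $\Sigma$ for suspension functors. In Sections~3 and~4, an unadorned tensor product is taken over $\K$.

\section{Singularity categories of coherent rings}

In this section, we collect some standard facts, and describe the effect of a flat ring extension on morphisms in the singularity category; see Lemma~\ref{lem:flat}.

The following result is \cite[Lemma~5.1]{CW} together with its proof; see also \cite[Theorem~2.4]{Dam}.

\begin{lem}\label{lem:FC}
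A ring $R$ is FC if and only if $R\md$ is a Frobenius abelian category. In this case, $\Hom_R(-,R)$ is a duality between the abelian categories of finitely presented left and right $R$-modules. \hfill $\square$
\end{lem}

Let $R$ be left coherent. Then a finitely generated submodule of a direct sum of finitely presented modules is finitely presented. For $Y\in R\md$, we choose exact sequences
$$\eta_n\colon\quad 0\longrightarrow \Omega^{n+1}Y\longrightarrow P_n\longrightarrow \Omega^nY\longrightarrow 0\qquad (n\geq 0)$$
with $\Omega^0Y=Y$ and $P_n$ finitely generated projective. They yield morphisms
\begin{equation}\label{equ:tower}
Y\longrightarrow \Sigma\Omega Y\longrightarrow \Sigma^2\Omega^2Y\longrightarrow\cdots
\end{equation}
in $\mathbf{D}^b(R\md)$, which are invertible in $\Dsg(R)$.

\begin{lem}\label{lem:hom}
Any two objects of $\Dsg(R)$ are isomorphic to $\Sigma^mX$ and $\Sigma^mY$ for some $m\in\Z$ and $X,Y\in R\md$. For $X,Y\in R\md$, the canonical maps
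$$\colim_n \underline{\Hom}_R(\Omega^nX,\Omega^nY)\longrightarrow \Dsg(R)(X,Y)\longleftarrow \colim_n\Ext^n_R(X,\Omega^nY)$$
are bijective. On the right, the structure maps are the connecting maps of the $\eta_n$.
\end{lem}

\begin{proof}
The first statement and the bijectivity of the left map express that $\Dsg(R)$ is the stabilization of $R\smd$; see \cite{KV} and \cite[Section~3]{Bel}.

For degree reasons, a morphism from a perfect complex to a term of (\ref{equ:tower}) vanishes in a later term. Hence, if $s\colon Y\to Y'$ has perfect cone, then $Y\to\Sigma^n\Omega^nY$ factors through $s$ for large $n$. So the right map is surjective. It is injective, because a morphism which vanishes in $\Dsg(R)$ factors through a perfect complex.
\end{proof}

\begin{lem}\label{lem:frob}
Let $\E\subseteq R\md$ be a full additive subcategory with a Frobenius exact structure, whose conflations are exact sequences of modules and whose projective objects are projective modules. Assume that each finitely presented module has a syzygy $\Omega^nX$ which is isomorphic in $R\smd$ to an object of $\E$. Then the inclusion induces a triangle equivalence $\underline{\E}\simeq\Dsg(R)$.
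\end{lem}

\begin{proof}
The inclusion sends conflations to triangles and projective objects to zero, so it induces a triangle functor. A morphism in $\E$ with target $Y$ which factors through a projective module also factors through a deflation $P\to Y$ with $P$ projective in $\E$. Thus $\underline{\E}$ is a full subcategory of $R\smd$, on which $\Omega$ is an autoequivalence. By Lemma~\ref{lem:hom} the functor is fully faithful, and by the assumption on syzygies it is dense.
\end{proof}

In particular, $R\smd\simeq\Dsg(R)$ for any FC ring $R$.

Fix $X,Y\in R\md$. For an $R$-$R$-bimodule $B$ which is flat on the right, we set
$$H^j(B)=\colim_n \Ext_R^{n+j}(X,B\otimes_R\Omega^nY)\qquad (j\in\Z).$$
The structure maps are the connecting maps of the exact sequences $B\otimes_R\eta_n$.

\begin{lem}\label{lem:flat}
\begin{enumerate}
\item The functors $H^j$ commute with filtered colimits, and a short exact sequence of right flat bimodules induces a long exact sequence.
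\item Let $R\to S$ be a homomorphism of left coherent rings with $S_R$ flat. Then $S\otimes_R-$ induces a triangle functor $\Dsg(R)\to\Dsg(S)$. Its effect on morphisms from $X$ to $Y$ is identified with $H^0(R)\to H^0(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ has a resolution by finitely generated projective modules, the functors $\Ext^i_R(X,-)$ commute with filtered colimits. The long exact sequence is the colimit of the long exact Ext-sequences, the $n$-th boundary map being multiplied by $(-1)^n$. This proves (1).

For (2), the functor $S\otimes_R-$ is exact and preserves projectives, so the sequences $S\otimes_R\eta_n$ define the syzygies of $S\otimes_RY$. Now combine Lemma~\ref{lem:hom} with the isomorphism $\Ext_S^*(S\otimes_RX,-)\simeq\Ext_R^*(X,-)$ on $S$-modules.
\end{proof}

\section{Splitting extensions by the regular module}

In this section, we construct an algebra over which a given extension by the regular module splits. We prove in Proposition~\ref{prop:equiv} that it has the same singularity category as the original algebra.

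Let $R$ be a nonzero left coherent $\K$-algebra, and let $M$ be an $R$-module. A \emph{cocycle} on $M$ is a $\K$-bilinear map $c\colon R\times M\to R$ satisfying
\begin{equation}\label{equ:cocycle}
c(rs,m)=c(r,sm)+rc(s,m)
\end{equation}
for $r,s\in R$ and $m\in M$. Note that $c(1,m)=0$. The formula $r(a,m)=(ra+c(r,m),rm)$ makes $R\oplus M$ into an $R$-module $E(M,c)$, and we obtain an exact sequence
\begin{equation}\label{equ:ext}
0\longrightarrow R\longrightarrow E(M,c)\longrightarrow M\longrightarrow 0.
\end{equation}
By choosing a $\K$-linear section, one sees that every extension of $M$ by $R$ has this form.

Denote by $S=R\langle M,c\rangle$ the $\K$-algebra generated by $R$ and by elements $x_m$, which depend $\K$-linearly on $m\in M$, subject to the relations
\begin{equation}\label{equ:rel}
rx_m=x_{rm}+c(r,m).
\end{equation}
Let $T=\bigoplus_{n\geq 0}M^{\otimes n}$ be the tensor algebra of the vector space $M$. It maps to $S$ by $m\mapsto x_m$.

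\begin{lem}\label{lem:PBW}
The multiplication map $T\otimes R\to S$ is bijective.
\end{lem}

\begin{proof}
It is surjective by (\ref{equ:rel}). We make $T\otimes R$ into an $S$-module. Let $x_m$ act by $v\mapsto m\otimes v$. Let $r\in R$ act on the summand $R$ by left multiplication, and on longer tensors recursively by
\begin{equation}\label{equ:action}
r(m\otimes v)=rm\otimes v+c(r,m)v.
\end{equation}
By induction on the length and (\ref{equ:cocycle}), we have
$$r(s(m\otimes v))=rsm\otimes v+c(r,sm)v+rc(s,m)v=(rs)(m\otimes v).$$
So this is an action of $R$, and (\ref{equ:rel}) holds by construction. Acting on $1\otimes 1$ gives a left inverse of the multiplication map.
\end{proof}

Consequently, $R$ is a subalgebra of $S$, and $S/R$ is a free right $R$-module. For an $R$-module $X$, we identify $S\otimes_RX$ with $T\otimes X$, where $R$ acts by (\ref{equ:action}). The subspaces
$$F_nX=\bigoplus_{i\leq n}M^{\otimes i}\otimes X$$
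are $R$-submodules, with $F_0X=X$ and $F_{-1}X=0$. Set $G_nX=F_nX/F_{n-1}X$. For $n\geq 1$, we have
\begin{equation}\label{equ:gr}
G_nX=M\otimes G_{n-1}X=M^{\otimes n}\otimes X,
\end{equation}
on which $R$ acts \emph{through the first tensor factor only}.

For the rest of this section, we assume that $M$ is a direct sum of finitely presented modules.

\begin{prop}\label{prop:coherent}
Let $X\in R\md$, and let $N\subseteq S\otimes_RX$ be a finitely generated $S$-submodule. Then $N$ has a finite filtration whose factors are of the form $S\otimes_RV$ with $V\in R\md$. In particular, $S$ is left coherent.
\end{prop}

\begin{proof}
Set $N_n=N\cap F_nX$, and denote by $\overline{N}_n$ its image in $G_nX$. Since $x_mN_{n-1}\subseteq N_n$, we see that $M\otimes\overline{N}_{n-1}$ is an $R$-submodule of $\overline{N}_n$. Put
$$V_n=\overline{N}_n/(M\otimes\overline{N}_{n-1}).$$
Then $V_0\subseteq X$, and for $n\geq 1$ we have $V_n\subseteq M\otimes(G_{n-1}X/\overline{N}_{n-1})$, which is a direct sum of copies of $M$. It follows that $V_n$ is finitely presented as soon as it is finitely generated.

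Choose a subspace $W_n\subseteq N_n$ which maps bijectively onto $V_n$, and let $\overline{W}_n$ be its image in $G_nX$. Then
$$\overline{N}_n=\overline{W}_n\oplus (M\otimes \overline{N}_{n-1})=\bigoplus_{i+j=n}M^{\otimes j}\otimes\overline{W}_i.$$
By induction on $n$, the action of $T$ induces a bijection
\begin{equation}\label{equ:basis}
\bigoplus_{i+j\leq n}M^{\otimes j}\otimes W_i\stackrel{\sim}\longrightarrow N_n.
\end{equation}
Hence $N=\bigoplus_i TW_i$ and $TW_i\simeq T\otimes W_i$. The $S$-submodule generated by $N_n$ is
$$N^n=TN_n=\bigoplus_{i\leq n}TW_i.$$
The two $R$-linear maps $N_n\to V_n$ and $N_n\to N^n/N^{n-1}$ have the same kernel, namely the sum of the terms in (\ref{equ:basis}) with $i<n$. We obtain an $R$-linear map $V_n\to N^n/N^{n-1}$. The induced $S$-linear map
$$S\otimes_RV_n=T\otimes V_n\longrightarrow N^n/N^{n-1}\simeq T\otimes W_n$$
is bijective.

Since $N$ is finitely generated, $N=N^n$ for large $n$. Suppose that $N^n$ is finitely generated for some $n$. Then so is $S\otimes_RV_n$, and hence so is $V_n$ by faithful flatness. Therefore $V_n$ and $S\otimes_RV_n$ are finitely presented, which implies that $N^{n-1}$ is finitely generated. By descending induction, all the $V_n$ are finitely presented. Taking $X=R$, we infer that finitely generated left ideals of $S$ are finitely presented.
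\end{proof}

\begin{prop}\label{prop:equiv}
The functor $S\otimes_R-\colon\Dsg(R)\to\Dsg(S)$ is a triangle equivalence.
\end{prop}

\begin{proof}
Fix $X,Y\in R\md$ and consider the functors $H^j$ of Section~2. The $R$-$R$-bimodule $S$ is the union of the sub-bimodules $F_iR$. These, and the quotients $G_iR$, are free on the right. Let $i\geq 1$. By (\ref{equ:gr}), we have
$$G_iR\otimes_R\eta_n=M^{\otimes i}\otimes\eta_n,$$
with $R$ acting through the first factor. Since $\eta_n$ splits over $\K$, this sequence splits over $R$. So all structure maps in the colimit defining $H^j(G_iR)$ vanish, and $H^j(G_iR)=0$ for all $j$. By Lemma~\ref{lem:flat}(1), the map $H^0(R)\to H^0(S)$ is bijective. By Lemmas~\ref{lem:hom} and~\ref{lem:flat}(2), the functor is fully faithful.

Its essential image is thus a triangulated subcategory. A finitely presented $S$-module has the form $S^d/N$ with $N$ finitely generated. It is isomorphic to $\Sigma N$ in $\Dsg(S)$, and $N$ lies in the essential image by Proposition~\ref{prop:coherent}. Hence the functor is dense.
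\end{proof}

\section{FC algebras and singularity categories}

In this section, we prove Theorem~A by applying the construction of Section~3 to all extensions at once, and then repeating this countably many times.

Let $R$ be a nonzero left coherent $\K$-algebra. Let $(M_\lambda,c_\lambda)$ run through all pairs consisting of a module in a fixed skeleton of $R\md$ and a cocycle on it. Let $c$ be the cocycle on $M=\bigoplus_\lambda M_\lambda$ which restricts to $c_\lambda$ on $M_\lambda$. We set $R'=R\langle M,c\rangle$.

\begin{lem}\label{lem:step}
The following statements hold.
\begin{enumerate}
\item Any exact sequence $0\to R\to E\to X\to 0$ in $R\md$ splits after applying $R'\otimes_R-$.
\item For any $X\in R\md$, the $R'$-module $R'\otimes_RX$ embeds into $R'$.
\item For any nonzero $a\in R$, there is $x\in R'$ such that right multiplication by $xa$ is injective on $R'$.
\end{enumerate}
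\end{lem}

\begin{proof}
(1) We may assume that the sequence is (\ref{equ:ext}) for a pair $(M_\lambda,c_\lambda)$. By (\ref{equ:rel}), the map $E(M_\lambda,c_\lambda)\to R'$, $(b,m)\mapsto b+x_m$, is $R$-linear. It induces a retraction $R'\otimes_RE\to R'$.

(2) Identify $X$ with a summand $M_\lambda$ such that $c_\lambda=0$. Then $m\mapsto x_m$ is an $R$-linear map $X\to R'$. The induced map $R'\otimes_RX\to R'$ is
$$T\otimes X\longrightarrow T\otimes R,\qquad w\otimes m\longmapsto (w\otimes m)\otimes 1,$$
which is injective.

(3) Take $X=R$ in (2), let $\varepsilon\colon R\to M$ be the inclusion of the summand, and put $x=x_{\varepsilon(1)}$. On $R'=T\otimes R$, right multiplication by $xa$ is the injective map $w\otimes r\mapsto (w\otimes\varepsilon(r))\otimes a$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Set $R_0=\Lambda$ and $R_{i+1}=R_i'$. These algebras are left coherent by Proposition~\ref{prop:coherent}. Put $L=\bigcup_iR_i$. Since $R_{j+1}/R_j$ is a free right $R_j$-module for each $j$, the algebra $L$ is a free right $R_i$-module for each $i$.

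A matrix over $L$ has entries in some $R_i$. By flatness, its kernel and cokernel over $L$ are induced from its kernel and cokernel over $R_i$. Hence $L$ is left coherent, and each object of $L\md$ has the form $L\otimes_{R_i}X$ with $X\in R_i\md$. By Lemma~\ref{lem:step}(2) and flatness, this module embeds into $L$. Moreover,
$$\Ext^1_L(L\otimes_{R_i}X,L)\simeq\Ext^1_{R_i}(X,L)\simeq\colim_{j\geq i}\Ext^1_{R_j}(R_j\otimes_{R_i}X,R_j).$$
The structure maps are induced by $R_{j+1}\otimes_{R_j}-$, so they vanish by Lemma~\ref{lem:step}(1). Thus projective objects of $L\md$ are injective, and every object embeds into a projective one. So $L\md$ is Frobenius abelian, and $L$ is FC by Lemma~\ref{lem:FC}.

Let $a\in L$ be nonzero. By Lemma~\ref{lem:step}(3) and flatness, there is $x\in L$ such that right multiplication by $xa$ is a monomorphism $L\to L$. It splits, so $xay=1$ for some $y\in L$. Hence $L$ is simple.

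By Proposition~\ref{prop:equiv}, each functor $\Dsg(\Lambda)\to\Dsg(R_i)$ is an equivalence. Fix $X,Y\in\Lambda\md$. By Lemma~\ref{lem:flat}, each map $H^0(\Lambda)\to H^0(R_i)$ is bijective, hence so is $H^0(\Lambda)\to H^0(L)$. Therefore $\Dsg(\Lambda)\to\Dsg(L)$ is fully faithful. It is dense, since each finitely presented $L$-module is induced from some $R_i$. Finally, $\Dsg(L)\simeq L\smd$ by Lemma~\ref{lem:frob}.
\end{proof}

\begin{cor}\label{cor:semisimple}
Let $\Lambda$ be a left coherent ring containing a semisimple subring $E$. Then $\Dsg(\Lambda)$ is triangle equivalent to the stable module category of an FC ring.
\end{cor}

\begin{proof}
Write $E=\prod_pE_p$, where $E_p$ is the product of the simple factors of characteristic $p\geq 0$, and let $e_p$ be the unit of $E_p$. If $p\neq q$ and $p>0$, then $p$ acts both as zero and invertibly on $e_p\Lambda e_q$ and on $e_q\Lambda e_p$. So these groups vanish, and $\Lambda=\prod_pe_p\Lambda$ is a finite product of algebras over prime fields. Apply Theorem~A to each factor, and take the product of the resulting FC rings.
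\end{proof}

\section{Algebraic triangulated categories as singularity categories}

In this section, we realize any essentially small algebraic triangulated category over $\K$ as a singularity category; see Proposition~\ref{prop:realize}. Theorem~B then follows.

We view a small dg $\K$-category as a dg algebra $A=\bigoplus_{i,j}e_iAe_j$ with enough idempotents, and consider dg modules $Y=\bigoplus_ie_iY$. Denote by ${\rm tria}(A)$ the smallest full triangulated subcategory of the derived category of $A$ containing all the $Ae_i$. We use the following known facts.
\begin{enumerate}
\item[(a)] An essentially small triangulated category which is algebraic over $\K$ is $\K$-linearly triangle equivalent to ${\rm tria}(A)$ for some $A$; see \cite[Section~4.3]{Kel1} and \cite[Section~3.6]{Kel2}.
\item[(b)] Any $A$ receives a quasi-isomorphism from a \emph{semi-free} dg category with the same objects; see \cite[Appendix~B]{Dri}. This does not change ${\rm tria}(A)$. Semi-free means that the underlying graded algebra is the path algebra of a graded quiver, whose set of arrows is the union of a chain $\emptyset=Q^0\subseteq Q^1\subseteq\cdots$ such that the differential of an arrow in $Q^{n+1}$ is a linear combination of paths in $Q^n$.
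\item[(c)] Let $\E$ be the category of dg modules having a finite filtration whose factors are shifts of modules $Ae_i$, with closed morphisms of degree zero. With the short exact sequences as conflations, $\E$ is a Frobenius exact category. Its projective objects are the contractible ones, and $\underline{\E}\simeq{\rm tria}(A)$; see \cite[Sections~2 and~3]{Kel1}.
\end{enumerate}

\begin{lem}\label{lem:sub}
If $A$ is semi-free, then any finitely generated dg submodule $N$ of an object $Y\in\E$ belongs to $\E$.
\end{lem}

\begin{proof}
By induction along the chain in (b), we assign to each arrow $\alpha$ a positive integer, its \emph{weight}, which exceeds the weight of each path occurring in $d\alpha$. Here, the weight of a path is the sum of the weights of its arrows. As a graded module, $Y$ is free on homogeneous elements $y_s\in e_{i_s}Y$, $1\leq s\leq l$, with $dy_s\in\sum_{s'<s}Ay_{s'}$. So $Y$ has a basis consisting of the elements $wy_s$, where $w=we_{i_s}$ is a path. We assign weights to the $y_s$ successively, such that the weight of $y_s$ exceeds that of each basis element occurring in $dy_s$. This gives a nonnegative weight grading on $Y$. If $Y_{\leq n}$ is the span of the basis elements of weight at most $n$, then $d(Y_{\leq n})\subseteq Y_{\leq n-1}$.

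Let $\overline{N}_n$ be the space of weight $n$ components of elements of $N\cap Y_{\leq n}$. Then $\overline{N}=\bigoplus_n\overline{N}_n$ is an $A$-submodule of $Y$, which is homogeneous for weight, degree and vertex. The sum $\sum_\alpha\alpha\overline{N}$ over all arrows is direct, and an arrow $\alpha=\alpha e_j$ acts injectively on $e_j\overline{N}$, since the same holds in $Y$. Choose a homogeneous complement of this sum in $\overline{N}$, and a homogeneous basis $\overline{z}_\lambda\in e_{j_\lambda}\overline{N}_{n_\lambda}$ of the complement. By induction on the weight, the elements $w\overline{z}_\lambda$, where $w=we_{j_\lambda}$ is a path, form a basis of $\overline{N}$.

Lift $\overline{z}_\lambda$ to an element $z_\lambda\in e_{j_\lambda}N\cap Y_{\leq n_\lambda}$ of the same degree. By induction on $n$, the elements $wz_\lambda$ whose leading term has weight at most $n$ form a basis of $N\cap Y_{\leq n}$. Hence $N$ is free on the $z_\lambda$ as a graded module, and
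$$dz_\lambda\in\sum_{n_\mu<n_\lambda}Az_\mu.$$
The graded module $N$ is generated by finitely many elements and their differentials, so there are only finitely many $z_\lambda$. Ordering them by weight gives the required filtration.
\end{proof}

\begin{prop}\label{prop:realize}
For any small dg $\K$-category $A$, there are a nonzero unital left coherent $\K$-algebra $\Lambda$ and a $\K$-linear triangle equivalence ${\rm tria}(A)\simeq\Dsg(\Lambda)$.
\end{prop}

\begin{proof}
By (b), we may assume that $A$ is semi-free. The cones of the identity maps of the shifts of the $Ae_i$ represent the functors $Y\mapsto e_iY^n$. So they form a set of finitely generated projective generators of the abelian category of dg modules. We may therefore identify this category with the category of modules $Y=BY$ over a $\K$-algebra $B$ with enough idempotents $f_\lambda$, in such a way that the generators become the modules $Bf_\lambda$.

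Let $\Lambda=\K1\oplus B$ be obtained by adjoining a unit. Then the dg modules form a full subcategory of the category of $\Lambda$-modules, which is closed under submodules. The module $Bf_\lambda=\Lambda f_\lambda$ is projective over $\Lambda$. A contractible object of $\E$ is a direct summand of the cone of its identity map, and this cone is a finite iterated extension of modules $Bf_\lambda$. So the projective objects of $\E$ are finitely generated projective $\Lambda$-modules. Since $\E$ has enough projectives, it follows that $\E\subseteq\Lambda\md$.

Consider a homomorphism $\phi\colon\Lambda^a\to\Lambda^b$, given by a matrix. There is a finite sum $f$ of idempotents $f_\lambda$ such that all entries lie in $\K(1-f)\oplus fBf$. Then $\phi$ is the direct sum of two maps
$$(Bf)^a\longrightarrow (Bf)^b\quad\mbox{and}\quad(\Lambda(1-f))^a\longrightarrow(\Lambda(1-f))^b.$$
The image of the first belongs to $\E$ by Lemma~\ref{lem:sub}. The second is given by a matrix over $\K$, so its image is finitely generated projective. Thus each finitely generated submodule of $\Lambda^b$ is the direct sum of an object of $\E$ and a finitely generated projective module. In particular, $\Lambda$ is left coherent, and Lemma~\ref{lem:frob} applies. We conclude that ${\rm tria}(A)\simeq\underline{\E}\simeq\Dsg(\Lambda)$.
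\end{proof}

\begin{proof}[Proof of Theorem~B]
The implication ``(1) $\Rightarrow$ (2)'' follows from (a) and Proposition~\ref{prop:realize}. For ``(2) $\Rightarrow$ (3)'', we replace $\Lambda$ by $\K$ if it is zero, and apply Theorem~A, whose equivalence is $\K$-linear. Lemma~\ref{lem:FC} gives ``(3) $\Rightarrow$ (1)''.
\end{proof}

Since the center of a simple ring is a field, we obtain a characterization in which no base field is fixed.

\begin{cor}
A triangulated category is equivalent to the stable module category of a simple FC ring if and only if it is essentially small and admits a linear structure over some field for which it is algebraic. \hfill $\square$
\end{cor}

\section{Rings of mixed characteristic}

In this section, we find a numerical constraint on stable module categories of FC rings, and use it to prove Theorem~C.

We call an additive category \emph{Hom-finite} if its Hom-groups are finite sets. For an integer $p$, we consider the following condition on an additive category $\T$.
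\begin{equation}\label{equ:mixed}
\mbox{There is an object $U$ such that } p\,{\rm Id}_U\notin p^2\,\T(U,U).
\end{equation}
We write $W[p]$ for the kernel of multiplication by $p$ on $W$.

\begin{prop}\label{prop:length}
Let $R$ be an FC ring such that $\T=R\smd$ is Hom-finite and satisfies (\ref{equ:mixed}). Then $X=R/pR$ is nonzero in $\T$. Moreover, for each object $W$, the groups $\T(X,W)$ and $\T(\Sigma W,X)$ have the same length as modules over $\T(X,X)$.
\end{prop}

\begin{proof}
Set $J=R[p]$. We have $\Hom_R(X,W)=W[p]$. Choosing an epimorphism $R^d\to W$, we see that the maps factoring through a projective module form the image $JW$ of $J^d$. Hence
$$\T(X,W)\simeq W[p]/JW$$
as left $R$-modules, where $R$ acts on $X$ by right multiplication. By coherence, the modules $W[p]$ and $JW$ are finitely presented.

If $X$ is zero in $\T$, then $R=pR+J$, so that $p\in p^2R$. This implies that $R=pR\times J$ is a product of a ring in which $p$ is invertible and a ring in which $p$ is zero, contrary to (\ref{equ:mixed}).

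Write $(-)^*=\Hom_R(-,R)$, which is exact on $R\md$. If $Jr=0$, then the map $pR\to R$, $ps\mapsto sr$, is well defined and extends to $R$, whence $r\in pR$. Thus $pR=\{r\mid Jr=0\}$, and $\Hom_R(W,pR)=(W/JW)^*$. A map $W\to pR$ factors through a projective module if and only if it equals $pg$ for some $g\in W^*$. As any map $pW\to R$ extends to $W$, this happens if and only if the map vanishes on $W[p]$. Therefore
$$\T(W,pR)\simeq (W/JW)^*/(W/W[p])^*\simeq(W[p]/JW)^*$$
as right $R$-modules.

The module $W[p]/JW$ is finite, so it has a composition series in $R\md$. Over a coherent ring, a simple object in the category of finitely presented modules is a simple module. Hence, by the duality in Lemma~\ref{lem:FC}, the $R$-modules $\T(X,W)$ and $\T(W,pR)$ have the same length. All endomorphisms of $X$ and of $pR\simeq R/J$ are right multiplications by elements of $R$. So these lengths are the lengths over $\T(X,X)$ and $\T(pR,pR)$, respectively. It remains to apply $\Sigma$, since $\Sigma(pR)\simeq X$.
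\end{proof}

We now fix $n\geq 2$, and write $C=C_n$ and $\Lambda=\Lambda_n$. Set $D=\Hom_\Z(-,\mathbb{Q}/\Z)$. We have $DC\simeq C$, so $C$ is a commutative self-injective ring, and $\mathcal{C}=C\smd$ is its singularity category. Auslander--Reiten duality \cite[Chapter~IV]{ARS} gives a natural isomorphism
\begin{equation}\label{equ:AR}
D\mathcal{C}(U,V)\simeq\mathcal{C}(\Sigma V,U).
\end{equation}

A $\Lambda$-module $Y$ is a pair $(Y_1,Y_2)$ of $C$-modules with three maps $Y_1\to Y_2$. The functor $Y\mapsto Y_i$ has a left adjoint $\bP_i$ and a right adjoint $\bI_i$, given by
$$\bP_1V=(V,V^3),\quad \bP_2V=(0,V),\quad \bI_1V=(V,0),\quad\bI_2V=(V^3,V),$$
with the three inclusions for $\bP_1$ and the three projections for $\bI_2$. There are exact sequences
\begin{equation}\label{equ:two}
0\to(\bP_2V)^3\to\bP_1V\to\bI_1V\to 0,\qquad 0\to\bP_2V\to\bI_2V\to(\bI_1V)^3\to 0.
\end{equation}
All six functors are exact. They send projective modules to modules of finite projective dimension; for the $\bI_i$ this follows from (\ref{equ:two}). So they induce adjoint triangle functors between $\mathcal{C}$ and $\Dsg(\Lambda)$.

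\begin{proof}[Proof of Theorem~C]
If $n$ is squarefree, then a ring of characteristic $n$ contains the semisimple ring $\Z/n$. So ``(1) $\Rightarrow$ (2)'' follows from Corollary~\ref{cor:semisimple}. The implication ``(2) $\Rightarrow$ (3)'' is trivial.

Assume that (3) holds and that $p^2$ divides $n$ for a prime $p$. Set $\T=\Dsg(\Lambda)$. By (\ref{equ:two}), the objects $\bP_iV$ generate $\T$ as a triangulated category. By adjunction, $\T$ is Hom-finite. The endomorphism ring of $\bP_2(C/tC)$ in $\T$ is $\mathcal{C}(C/tC,C/tC)=\Z/n$, so (\ref{equ:mixed}) holds. Let $X\in\T$ be the nonzero object given by Proposition~\ref{prop:length}.

Denote by $\ell$ the length over $\T(X,X)$, and set $h(W)=\ell\,\T(X,W)$. By Proposition~\ref{prop:length}, the adjunctions and (\ref{equ:AR}), we have
\begin{equation}\label{equ:PI}
h(\bP_iV)=\ell\,\T(\Sigma\bP_iV,X)=\ell\,\mathcal{C}(\Sigma V,X_i)=\ell\,\mathcal{C}(X_i,V)=h(\bI_iV)
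\end{equation}
for $V\in\mathcal{C}$ and $i=1,2$.

Let $n_0$ be the product of the primes dividing $n$, and put $N=C/{\rm rad}\,C=\Z/n_0$. For $j\in\Z$, define
$$u_{2j}=h(\Sigma^j\bP_2N)=h(\Sigma^j\bI_2N),\qquad u_{2j+1}=h(\Sigma^j\bP_1N)=h(\Sigma^j\bI_1N).$$
The sequences (\ref{equ:two}) yield triangles beginning with
$$\Sigma^{j-1}\bI_1N\to(\Sigma^j\bP_2N)^3\to\Sigma^j\bP_1N\quad\mbox{and}\quad\Sigma^j\bI_2N\to(\Sigma^j\bI_1N)^3\to\Sigma^{j+1}\bP_2N.$$
Applying $\T(X,-)$, we obtain
\begin{equation}\label{equ:convex}
3u_m\leq u_{m-1}+u_{m+1}\quad\mbox{for all } m\in\Z.
\end{equation}

On the other hand, $u_m$ grows at most linearly. Indeed, take the tensor product over $\Z$ of the periodic resolution of $\Z/n_0$ over $\Z/n$ and the periodic resolution of $\Z$ over $\Z[t]/(t^2)$. This is a free resolution of $N$ over $C$ whose $j$-th term has rank $j+1$. Applying $D$ gives an injective resolution with the same ranks. So $\Sigma^jN$ is represented by a subquotient of $C^{|j|+1}$ for each $j\in\Z$. Since $\ell\,\mathcal{C}(X_i,V)\leq\log_2|\mathcal{C}(X_i,V)|$, it follows from (\ref{equ:PI}) that $u_m\leq b(|m|+1)$ for a constant $b$.

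Using (\ref{equ:convex}) $l$ times, we get
$$0\leq u_m\leq(2/3)^l\,b\,(|m|+l+1)$$
for all $l\geq 0$. Hence $u_m=0$ for all $m$. Every simple $\Lambda$-module is a direct summand of $\bI_1N\oplus\bP_2N$. So $\T(X,-)$ vanishes on all shifts of simple modules, and thus on $\T$. This contradicts $X\neq 0$.
\end{proof}

\section{An example}

In this section, we give a finite ring whose singularity category has no Frobenius abelian model, even if the model is not required to be a module category. An object is a \emph{brick} if its endomorphism ring is a division ring.

\begin{lem}\label{lem:brick}
Let $\mathcal{A}$ be an abelian category whose factor category $\underline{\mathcal{A}}$ modulo projective objects is Hom-finite and satisfies (\ref{equ:mixed}). Then $\underline{\mathcal{A}}$ contains a brick.
\end{lem}

\begin{proof}
Let $\mathcal{H}$ be the class of objects $Y$ such that $pY=0$ and each morphism $P\to Y$ with $P$ projective vanishes on $P[p]$. It is closed under subobjects. For $Y\in\mathcal{H}$, any composite $Y\to P\to Y$ with $P$ projective is zero, so $\mathcal{A}(Y,Y)=\underline{\mathcal{A}}(Y,Y)$ is finite.

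For any object $W$, the quotient $W/(pW+W[p])$ lies in $\mathcal{H}$, since morphisms from projective objects lift to $W$. If all these quotients vanish, then $pW=p^2W$ for all $W$. Taking $W=U$ and $W=U[p^2]$, we see that $p$ is epic and monic on $pU$. Then $p\,{\rm Id}_U\in p^2\mathcal{A}(U,U)$ for all $U$, contrary to (\ref{equ:mixed}).

So we may choose a nonzero $Y\in\mathcal{H}$ with $|\mathcal{A}(Y,Y)|$ minimal. Let $\iota\pi$ be the canonical factorization of a nonzero endomorphism of $Y$ through its image $Y'\in\mathcal{H}$. The map $\mathcal{A}(Y',Y')\to\mathcal{A}(Y,Y)$, $g\mapsto\iota g\pi$, is injective, hence bijective. Thus ${\rm Id}_Y=\iota g\pi$ for some $g$, which implies that $\iota$ and $\pi$ are invertible. So $Y$ is a brick.
\end{proof}

The following ring is a variant, in mixed characteristic, of the algebras with two simple modules in \cite{Gre, Hap2}. Let $Q$ be the quiver with two vertices and five arrows, where
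$$a_1,a_3\in e_1(\Z Q)e_2\quad\mbox{and}\quad a_2,a_4,a_5\in e_2(\Z Q)e_1.$$
Let $\widetilde{\Gamma}$ be the quotient of $\Z Q$ by the relations $a_ia_j=0$ for $i>j$. It has a $\Z$-basis consisting of $e_1$, $e_2$ and the $16$ nontrivial paths with increasing indices. The path $a_1a_5$ is annihilated by all arrows on both sides, and is central. Put
$$\Gamma=\widetilde{\Gamma}/(2-a_1a_5).$$
The ideal $(2-a_1a_5)$ is spanned by $2e_1-a_1a_5$, $2e_2$ and the elements $2w$ with $w$ a nontrivial path. So $\Gamma$ has characteristic $4$, and its radical $\mathfrak{r}$ is an $\F_2$-vector space with the $16$ paths as a basis. Counting paths, we find that the lengths of the abelian groups $e_i\Gamma e_j$ form the matrix
\begin{equation}\label{equ:Cartan}
\begin{pmatrix}8&3\\5&2\end{pmatrix}.
\end{equation}

We have $\mathfrak{r}=\bigoplus_j\Gamma a_j$. If $e\in\{e_1,e_2\}$ satisfies $ea_j=a_j$, then the kernel of the projective cover $\Gamma e\to\Gamma a_j$ is the direct sum of those $\Gamma a_i$ with $i>j$ and $a_ie=a_i$. By descending induction on $j$, each $\Gamma a_j$ has finite projective dimension. So $\Gamma$ has finite global dimension.

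\begin{prop}\label{prop:example}
The singularity category of the finite ring $\Gamma[t]/(t^2)$ is not equivalent to the stable category of any Frobenius abelian category.
\end{prop}

\begin{proof}
Let $q$ be a power of $2$, and let $O$ be the Galois ring of characteristic $4$ with residue field $\F_q$. It is free over $\Z/4$. The ring $\Gamma_O=O\otimes_{\Z/4}\Gamma$ has radical $\mathfrak{r}_O=O\otimes_{\Z/4}\mathfrak{r}$, which is annihilated by $2$, and $\Gamma_O/\mathfrak{r}_O=\F_q\times\F_q$. The $O$-lengths of the $e_i\Gamma_Oe_j$ are given by (\ref{equ:Cartan}).

Let $\E_O$ be the category of finitely generated $\Gamma_O[t]/(t^2)$-modules which are projective over $\Gamma_O$. Its objects are pairs $(P,d)$, with $P$ a projective $\Gamma_O$-module and $d^2=0$. It is a Frobenius exact category whose projective objects are the projective $\Gamma_O[t]/(t^2)$-modules; compare \cite{RZ}. The endomorphisms of $(P,d)$ factoring through a projective object are those of the form $dg+gd$ with $g\in\End_{\Gamma_O}(P)$. Since $\Gamma$ has finite global dimension, Lemma~\ref{lem:frob} identifies $\T=\Dsg(\Gamma[t]/(t^2))$ with $\underline{\E}_{\Z/4}$. This category is Hom-finite. The object $(\Gamma e_1,0)$ has endomorphism ring $(e_1\Gamma e_1)^{\rm op}$, of characteristic $4$, so (\ref{equ:mixed}) holds for $p=2$. By Lemma~\ref{lem:brick}, it suffices to show that $\T$ has no bricks.

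We claim that every endomorphism ring in $\underline{\E}_O$ has even $O$-length. We may assume that $(P,d)$ has no nonzero projective summand. Then $d(P)\subseteq\mathfrak{r}_OP$. Otherwise, there is $y=e_iy$ with $dy\notin\mathfrak{r}_OP$. As $d^2=0$, the classes of $y$ and $dy$ in $P/\mathfrak{r}_OP$ are linearly independent. The map $\Gamma_O[t]/(t^2)e_i\to P$ sending $e_i$ to $y$ is then a split monomorphism over $\Gamma_O$. So it is an inflation, and it splits in $\E_O$, a contradiction.

It follows that $2d=0$. Hence the operator $\partial(g)=dg+gd=dg-gd$ on $\End_{\Gamma_O}(P)$ has square zero, and the stable endomorphism ring of $(P,d)$ is ${\rm Ker}\,\partial/{\rm Im}\,\partial$. Its length has the same parity as that of $\End_{\Gamma_O}(P)$. If $P=(\Gamma_Oe_1)^u\oplus(\Gamma_Oe_2)^v$, the latter length is $8u^2+8uv+2v^2$ by (\ref{equ:Cartan}). This proves the claim.

Suppose that $Y\in\T$ is a brick. Its endomorphism ring is a finite field $\F_q$ of characteristic $2$; take $O$ with this residue field. By flatness, the stable endomorphism ring of $O\otimes_{\Z/4}Y$ is $\F_q\otimes_{\F_2}\F_q$, a product of copies of $\F_q$. Idempotents lift along surjections of finite rings. So $O\otimes_{\Z/4}Y$ has a direct summand whose stable endomorphism ring has $O$-length one. This contradicts the claim.
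\end{proof}

\end{document}
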